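\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Se}{\widehat{\Sigma}}
\newcommand{\PW}{\Pi^{\mathcal{W}}}
\newcommand{\El}{\mathbb{E}_{loc}}
\newcommand{\tv}{d_{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{^{\top}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\title{Sharp finite sample bounds on prior influence\\ and Bernstein-von Mises theorems for the covariance matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

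\begin{document}
\maketitle

\begin{abstract}
We determine the sample size $n$ at which the posterior of a $p\times p$ covariance matrix stops depending on the prior. The known theorems for this model require $p^5\ll n$. For a class containing the usual priors, we show that the threshold is $p^3\ll n$ for the whole matrix and $rp^2\ll n$ for an $r\times r$ block, and we find the limiting total variation distance in the critical regime. The bounds hold conditionally on the data, and posterior contraction is proved rather than assumed. After recentring, the posterior of the cube root of the precision matrix is asymptotically Gaussian for $p^2\ll n$. For linear functionals, separated eigenvalues and the log-determinant, $p\ll n$ suffices.
\end{abstract}

\section{Introduction}

A Bernstein-von Mises (BvM) theorem says that, given enough data, the posterior is nearly Gaussian and nearly free of the prior. In growing dimension the question is how much data is enough. For general smooth models with $d$ parameters, Gaussian approximation in total variation is available when $d^2\ll n$ \cite{KGB,Kat}. Polynomial images of a Gaussian law extend the range to $d^{1+1/k}\ll n$ for any fixed $k$ \cite{KK}.

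We study the Gaussian likelihood with an unknown $p\times p$ covariance matrix $\Sigma$, so that $d\asymp p^2$. The main theorem of Silin \cite{Silin} compares the posterior under a general prior with the posterior under an Inverse Wishart prior. If both contract to a small ball around the true covariance, their total variation distance is at most of order
\begin{equation}\label{old}
\rho+\rho^{\mathcal W}+1/n .
\end{equation}
Here $\rho$ and $\rho^{\mathcal W}$ are the relative oscillations of the two prior densities over the ball, and $\rho^{\mathcal W}$ has order $\sqrt{p^5/n}$. Sarkar, Khare, Ghosh and Wand \cite{SKGW} later proved a BvM theorem for the whole matrix, covering the matrix-$F$ prior and scale mixtures of Inverse Wishart priors. They also need $p^5=o(n)$. For scalar functionals, Gao and Zhou \cite{GZ} have weaker conditions under a conjugate and a truncated Gaussian prior, without error rates.

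The contributions of this paper are the following.
\begin{itemize}
\item We bound the prior influence on every $r\times r$ block of $\Sigma$ by the gradient of the log-prior (Theorem~\ref{main}). For the usual priors the bound is $p\sqrt{r/n}$. Under the hypotheses of \cite{Silin}, it replaces $\rho^{\mathcal W}$ in \eqref{old} by $\sqrt{p^3/n}$.
\item We give an asymptotically exact formula for the distance, which shows that these rates are optimal. Past the threshold, the posterior of a block is still Inverse Wishart, with a modified scale, up to an error $rp/n$ (Theorem~\ref{exact}, Corollary~\ref{sharp}).
\item We derive BvM theorems in total variation for blocks and for functionals. Section~\ref{discussion} compares their conditions with the earlier ones.
\end{itemize}

The gain comes from bounding the posterior fluctuations of the log-prior instead of its oscillation. Given the rest of the precision matrix, the inverse of a block has a log-concave conjugate posterior, whose Brascamp--Lieb inequality does not involve $p$.

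Several tools are borrowed. The passage from a Poincar\'e inequality to total variation is known \cite{GLWY}, and Fisher information bounds are used for Laplace approximation in \cite{KGB}. Prior impact in dimension one is measured by a derivative of the density ratio in \cite{LRS}. Stein's method with a cutoff was developed for functional BvM theorems by Rosa \cite{Rosa}. Our contraction argument rests on the positive dependence of Wishart eigenvalues \cite{DH,KR}.

Section~\ref{setup} states the main results, Section~\ref{examples} applies them, and Section~\ref{discussion} discusses the rates. The theorems are proved in Section~\ref{proofs}. Appendix~\ref{appA} lists the facts we quote, and Appendix~\ref{appB} contains the remaining proofs.

\subsection{Notations}

The cone of positive definite $p\times p$ matrices is $\mathbb S^p_+$. The spectral, Frobenius and nuclear norms are $\|\cdot\|_\infty$, $\|\cdot\|_2$ and $\|\cdot\|_1$. Gradients refer to the product $\langle H,H'\rangle=\Tr[HH']$ on symmetric matrices, and $\partial_Dg=\langle D,\nabla g\rangle$. We write $\tv$ for the total variation distance between two laws, or between the laws of two random elements. Throughout, $\zeta\sim\mathcal N(0,1)$, and $Z_r$ is the symmetric Gaussian $r\times r$ matrix with density proportional to $\exp(-\|Z\|_2^2/4)$. Unless stated otherwise, the constants in $\lesssim$ and the small constant $c>0$ are absolute.

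\section{Setup and main result}\label{setup}

\subsection{Setup}

Let $X_1,\dots,X_n\in\R^p$ and $\Se=n^{-1}\sum_jX_jX_j\T$. The data are held fixed, so their distribution plays no role. We use the centred Gaussian likelihood, proportional to $(\det\Sigma)^{-n/2}\exp(-n\Tr[\Sigma^{-1}\Se]/2)$. A prior $\Pi$ may be improper, provided its posterior $\Pi_n$ is proper. Expectation under $\Pi_n$ is denoted by $\E$.

\subsection{Bayesian framework and main result}

The reference prior $\PW$ is that of \cite{Silin}, with density proportional to
\[
(\det\Sigma)^{-(2p+b)/2}\exp(-\Tr[G\Sigma^{-1}]/2),\qquad b>0,\quad G\succeq0 .
\]
Put $N=n+b-2$ and $S=(n\Se+G)/N$, and assume $N\ge1$ and $S\succ0$. The choice $b=2$, $G=0$ gives $N=n$ and $S=\Se$. For $T\in\mathbb S^r_+$ define the probability measures
\[
\mu_{r,T}(d\Theta)\propto(\det\Theta)^{N/2}\exp(-N\Tr[T\Theta]/2)\,d\Theta\quad\text{on }\mathbb S^r_+,\qquad \mu_r=\mu_{r,I}.
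\]
Let $Q_T$ be the law of $\Sigma$ when $\Sigma^{-1}\sim\mu_{p,T}$. It is the Inverse Wishart law with mean $T$ and $N+p+1$ degrees of freedom. The posterior under $\PW$ is $Q_S$.

We describe a general prior by a function $h$ of the normalized precision matrix:
\[
W=S^{1/2}\Sigma^{-1}S^{1/2},\qquad d\Pi\propto e^{h(W)}\,d\PW .
\]
The posterior law of $W$ is then proportional to $e^h\mu_p$. Let $\B(\delta)=\{W:\|W-I\|_\infty\le\delta\}$ and $\B=\B(1/2)$. Our bounds involve the \emph{slope}, the \emph{curvature} and the \emph{tail mass}
\[
A=\sup_{\B}\|\nabla h\|_\infty,\qquad K=\sup_{\B}\sup_{\|H\|_2=1}\|\nabla^2h[H]\|_2,\qquad \eps=\Pi_n\big(W\notin\B(1/4)\big).
\]
Whenever $A$ (respectively $K$) appears, $h$ is assumed $C^1$ (respectively $C^2$) near $\B$.

The tail mass refers to a ball of constant radius. It is exponentially small unless the prior pushes the eigenvalues of $W$ strongly away from $1$.

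\begin{prop}\label{contraction}
Let $h\in C^1(\mathbb S^p_+)$ and $L\ge0$. Suppose that, whenever $Wu=\lambda u$ for a unit vector $u$,
\begin{equation}\label{drift}
u\T\nabla h(W)u\le L\ \text{ if }\lambda\ge1,\qquad
\lambda\,u\T\nabla h(W)u\ge-L\ \text{ if }\lambda\le1\text{ and }W\preceq2I .
\end{equation}
If $t>0$ and $\delta=5\sqrt{(p+t)/N}+8L/N\le1/8$, then $\Pi_n(W\notin\B(2\delta))\le2e^{-t}$. In particular, if $p+L\le cN$, then
\begin{equation}\label{moments}
\eps\le2e^{-cN},\qquad \E\big[\|W-I\|_\infty^k\mathbf 1_{\B}\big]\lesssim\big(\sqrt{p/N}+L/N\big)^k\quad(1\le k\le6).
\end{equation}
\end{prop}

For Inverse Wishart priors and certain mixtures of them, contraction in spectral norm was obtained earlier in \cite{GZ,SKG}. The next statement checks our conditions for the usual priors.

\begin{prop}\label{priors}
Suppose the prior log-density of $\Omega=\Sigma^{-1}$ is, up to a constant,
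\[
a_0\log\det\Omega-\Tr[\Psi_1\Omega]-\Tr[\Psi_2\Omega^{-1}]-a_1\log\det(\Omega+\Psi_3)-a_2\sum_{i}\log(\Omega_{ii}+c_i)-a_3\|\Omega\|_2^2,
\]
where $a_1,a_2,a_3\ge0$, $\Psi_1$ is symmetric and $\Psi_2,\Psi_3\succeq0$. Let $\Lambda$ bound all of $|a_j|$, $\|\Psi_1\|_\infty$, $\|\Psi_2\|_\infty$, $|b-2|$ and $\|G\|_\infty$. Assume $\kappa^{-1}I\preceq S\preceq\kappa I$ and $c_i\ge\kappa^{-1}$. Then \eqref{drift} holds with $A\vee K\vee L\le C(\kappa)\Lambda$.
\end{prop}

Call a prior \emph{standard} if $b\le C_0$ and \eqref{drift} holds with $A\vee K\vee L\le C_0p$. In statements about standard priors, constants may depend on $C_0$. Suppose $\kappa$ is bounded, the scale hyperparameters are of constant order and the degrees of freedom are $O(p)$. Then Proposition~\ref{priors} shows that the uniform, Jeffreys, Wishart, Inverse Wishart, matrix-$F$ \cite{MP} and Huang--Wand \cite{HW} priors on $\Sigma$ are standard, as is the Gaussian prior on $\Omega$. The last three correspond to the terms with $a_1$, $a_2$ and $a_3$.

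Fix $U\in\R^{p\times r}$ of rank $r$. For two laws $P,P'$ of $\Sigma$, let $d_U(P,P')$ be the total variation distance between the induced laws of the block $U\T\Sigma U$. For $r=p$ this is $\tv(P,P')$.

\begin{theorem}\label{main}
\textup{(i)} Let $h$ be locally Lipschitz on $\mathbb S^p_+$, and put $H=W^{1/2}\nabla h(W)W^{1/2}$. Then, with no relation between $p$ and $n$,
\[
d_U(\Pi_n,Q_S)^2\le\frac1{2N}\,\E\big[\|H\|_2^2\wedge r\|H\|_\infty^2\big].
\]
\textup{(ii)} With no condition on $h$ away from $\B$,
\[
d_U(\Pi_n,Q_S)\lesssim A\sqrt{r/N}+\eps+1/N .
\]
In particular, $d_U(\Pi_n,Q_S)\lesssim p\sqrt{r/n}$ for every standard prior.
\end{theorem}

The theorem also covers the priors of \cite{Silin}, which are flat but need not be smooth. The parameter $G$ is treated there as negligible; a mild bound on $\widetilde G=S^{-1/2}GS^{-1/2}$ is enough for us.

\begin{cor}\label{flat}
Let $b\lesssim1$ and $\|\widetilde G\|_\infty\lesssim p$. Suppose a set $\mathcal C$ has mass at least $1-1/n$ under both $\Pi_n$ and $Q_S$, and that on $\mathcal C$ the Lebesgue density of $\Sigma$ under $\Pi$ is within a factor $1\pm\rho$ of a constant. Then
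\[
\tv(\Pi_n,Q_S)\lesssim\rho+\sqrt{p^3/n}.
\]
\end{cor}

To compute the distance, we localize the posterior. For $\eps\le1/2$ define
\[
\chi(W)=1\wedge(2-4\|W-I\|_\infty)_+,\qquad d\Pi_{loc}=\chi^2\,d\Pi_n\big/\E\chi^2 ,
\]
with expectation $\El$ and variance $\Var_{loc}$. For a symmetric matrix $M\prec(N/2)I$ put
\[
S_M=S^{1/2}(I-2M/N)S^{1/2}.
\]
Finally let $V=S^{1/2}U(U\T SU)^{-1/2}$, so that $V\T V=I_r$.

\begin{theorem}\label{exact}
Assume $A\vee K\le N/9$ and $\eps\le1/2$. Let $M=\El\nabla h$ and $\Diamond=Kr/N+\eps+1/N$. Then
\begin{align}
d_U(\Pi_n,Q_{S_M})&\lesssim\Diamond,\label{second}\\
\left|d_U(\Pi_n,Q_S)-\Pro\Big(|\zeta|\le\frac{\|V\T MV\|_2}{\sqrt{2N}}\Big)\right|&\lesssim\Diamond+\frac{A+r}N+\frac1{\sqrt N}.\label{profile}
\end{align}
Both bounds also hold for $M=\nabla h(I)$, if $Kr$ in $\Diamond$ is replaced by $K(p+A\sqrt{p/N})$.
\end{theorem}

\begin{cor}\label{sharp}
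Consider a sequence of standard priors with $n\to\infty$ and $p=o(n)$.
\begin{itemize}
\item[\textup{(i)}] If $p^2=o(n)$, then $\tv(\Pi_n,Q_S)\to0$ if and only if $\|\nabla h(I)\|_2=o(\sqrt n)$.
\item[\textup{(ii)}] Suppose $\nabla h\preceq-c_0pI$ on $\B$ for a fixed $c_0>0$. Then $d_U(\Pi_n,Q_S)\to0$ if and only if $rp^2/n\to0$, and $d_U(\Pi_n,Q_S)\to1$ if and only if $rp^2/n\to\infty$.
\item[\textup{(iii)}] For the uniform prior on $\Sigma$, if $\|\widetilde G\|_\infty=O(1)$ and $rp^2/n\to\gamma<\infty$, then
\[
d_U(\Pi_n,Q_S)\to\Pro\big(|\zeta|\le\sqrt{\gamma/2}\big).
\]
\end{itemize}
\end{cor}

\begin{remark}
The uniform prior has $\rho=0$, so (iii) shows that the rate $\sqrt{p^3/n}$ in Corollary~\ref{flat} is optimal. For large $p$, the hypothesis of (ii) also holds for the matrix-$F$ prior ($a_1\asymp p$) and the Huang--Wand prior ($a_2\asymp p$), when $a_0$, $\Psi_3$, $c_i$, $G$ and $\kappa$ are bounded; see \eqref{gradient}. For these priors $p^3=o(n)$ is therefore necessary and sufficient for the two posteriors to merge.
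\end{remark}

The propositions and corollaries are proved in Appendix~\ref{appB}.

\section{Examples}\label{examples}

In this section $\Sigma$ is drawn from $\Pi_n$.

\subsection{Blocks of covariance matrix}

For $T\in\mathbb S^p_+$ put $\Theta_T=(U\T TU)^{1/2}(U\T\Sigma U)^{-1}(U\T TU)^{1/2}$. For example, $\Theta_S^{-1}-I=S^{-1/2}(\Sigma-S)S^{-1/2}$ when $U=I$.

\begin{theorem}\label{blocks}
\textup{(i)} We have
\[
\tv\big(\sqrt N(\Theta_S^{-1}-I),\,Z_r\big)\lesssim(A+r)\sqrt{r/N}+\eps .
\]
\textup{(ii)} Assume $A\vee K\le N/9$ and $\eps\le1/2$. With $M=\El\nabla h$ and $\beta=1+\frac{2(r+1)}{9N}$,
\[
\tv\big(3\sqrt N(\Theta_{S_M}^{1/3}-\beta I),\,Z_r\big)\lesssim(K+r)r/N+\eps .
\]
\end{theorem}

For a standard prior and $r=p$, the two bounds are $\sqrt{p^3/n}$ and $p^2/n$. The condition $rp^2\ll n$ given by (i) cannot be weakened over the standard class: by Corollary~\ref{sharp}, the uniform and conjugate posteriors otherwise have no common approximation.

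\begin{remark}
That a Wishart matrix is close to a Gaussian one exactly when $r^3\ll N$ is known \cite{BDER,JL}; see \cite{Meyer} for a finite sample bound. The new content of (i) is the general prior. Part (ii) passes this barrier by a matrix version of the cube root transformation of Wilson and Hilferty \cite{WH}. It is close in spirit to the polynomial maps of \cite{KK}, which assume log-prior derivatives bounded uniformly in the dimension and whose order grows as $d$ approaches $n$. Here one explicit map covers the whole range $d=o(n)$.
\end{remark}

\subsection{Functionals of covariance matrix}

Let $\Phi$ be symmetric of rank $r\ge1$, and let $v=\|S^{1/2}\Phi S^{1/2}\|_2$. Consider a functional
\[
\phi(\Sigma)=\phi(S)+\Tr[\Phi(\Sigma-S)]+v\,R(W),
\]
where $R$ is Lipschitz on $\B$. We measure its nonlinearity by $\Diamond_{NL}=(\E[\|\nabla R\|_2^2\mathbf 1_\B])^{1/2}$.

\begin{theorem}\label{functionals}
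Assume $A\vee K\le N/9$ and $\eps\le1/2$. Then
\[
\tv\Big(\frac{\sqrt N\,(\phi(\Sigma)-\El\phi)}{\sqrt2\,v},\ \zeta\Big)\lesssim\frac{A+K+r}N+\frac1{\sqrt N}+\eps+\Diamond_{NL}.
\]
If the centre $\El\phi$ is replaced by $\phi(S)$, the bound holds with $A\sqrt{r/N}+\sqrt N\,|\El R|$ added.
\end{theorem}

Consider a standard prior with $p/n$ small. Put $s=\|W-I\|_\infty$, so that $\E[s^2\mathbf 1_\B]\lesssim p/n$ by \eqref{moments}.
\begin{itemize}
\item \emph{Linear functionals} have $R=0$. The error is $p/n+n^{-1/2}$ at the centre $\El\phi$, whatever the rank, and $p\sqrt{r/n}$ at $\phi(S)$.
\item \emph{The log-determinant} has $\Phi=S^{-1}$ and $R=-(\log\det W+\Tr[W^{-1}-I])/\sqrt p$. On $\B$ we have $\|\nabla R\|_2\lesssim s$ and $|R|\lesssim\sqrt p\,s^2$. The two errors are $\sqrt{p/n}$ and $\sqrt{p^3/n}$.
\item \emph{An eigenvalue.} Let $\kappa$ be bounded, and let the $j$-th eigenvalue of $S$, with unit eigenvector $u$, be separated from the others by a fixed gap. For the $j$-th eigenvalue of $\Sigma$ take $\Phi=uu\T$. The gradient of a simple eigenvalue is its spectral projector, and this projector moves by $O(s)$ \cite{Kato}. Hence $\|\nabla R\|_2\lesssim s$ and $|R|\lesssim s^2$. The two errors are $\sqrt{p/n}$ and $p/\sqrt n$, with constants depending on $\kappa$ and the gap.
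\end{itemize}
Replacing $v$ by a population value $v^*$, as in \cite{Silin}, adds an error of order $|v/v^*-1|$.

\subsection{Spectral projectors of covariance matrix}

Let $P$ and $\widehat P$ be corresponding spectral projectors of $\Sigma$ and $\Se$, of rank $m$. Silin and Spokoiny \cite[Theorem 2.1]{SS} approximate the law of $n\|P-\widehat P\|_2^2$ under $Q_S$ by that of a Gaussian quadratic form. For sub-Gaussian data and fixed spectral characteristics, their bound $\Diamond_P$ on the Kolmogorov distance has order $\sqrt{m^3(p^3+\log^3n)/n}$. By Theorem~\ref{main} and the triangle inequality, the same approximation holds for any standard prior with error of order $\Diamond_P+\sqrt{p^3/n}$. Thus the rate above is preserved, whereas the extra term in \cite{Silin} is $\sqrt{p^5/n}$.

\section{Discussion and conclusions}\label{discussion}

Each entry of the table is a quantity that $n$ must dominate for a Gaussian approximation under a non-conjugate prior. The last two columns are our results for standard priors.

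\begin{center}
\begin{tabular}{|l||c|c||c|c|}\hline
 & \cite{Silin,SKGW} & \cite{GZ} & centred at $S$ & recentred\\ \hline\hline
Whole matrix & $p^5$ & -- & $p^3$ & $p^2$ (cube root)\\ \hline
Block of size $r$ & $p^5$ & -- & $rp^2$ & $rp$ (cube root)\\ \hline
Linear functional of rank $r$ & $p^5$ & $p^2\log n$ & $rp^2$ & $p$\\ \hline
Separated eigenvalue & $p^5$ & $p^4\log^2n$ & $p^2$ & $p$\\ \hline
Log-determinant & $p^5$ & $p^3\log^2n$ & $p^3$ & $p$\\ \hline
\end{tabular}
\end{center}

The column for \cite{GZ} concerns one truncated Gaussian prior, for which $\Lambda\asymp1$. Truncation to a set containing $\B(1/4)$ moves the posterior by at most $\eps$. For that prior, Theorem~\ref{functionals} therefore handles all linear functionals under $p\ll n$, without recentring. The ``rank-adjusted'' priors of \cite{Silin} give bounds free of $p$, but they are built for a given functional. Here one prior serves all blocks and functionals.

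The recentred statements describe the shape of the posterior and do not by themselves imply frequentist coverage. Optimality is proved for the threshold $rp^2\ll n$; we make no such claim for the error $rp/n$ in \eqref{second}.

\section{Main proofs}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

\paragraph{Step 1} \emph{``Variance''.}
Let $\mu$ be a probability measure, let $f\ge0$ satisfy $\int f^2d\mu=1$, and put $a=\int f\,d\mu$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{hell}
\tv(f^2\mu,\mu)^2=\frac14\Big(\int|f-1|(f+1)\,d\mu\Big)^2\le\frac{(2-2a)(2+2a)}4=\Var_\mu f .
\end{equation}
The negative log-density of $\mu_{r,T}$ has Hessian $H\mapsto\frac N2\Theta^{-1}H\Theta^{-1}$, whose inverse is $H\mapsto\frac2N\Theta H\Theta$. For locally Lipschitz $f$, Lemma~\ref{BL} gives
\begin{equation}\label{tvW}
\tv(f^2\mu_{r,T},\mu_{r,T})^2\le\frac2N\int\|\Theta^{1/2}\nabla f\,\Theta^{1/2}\|_2^2\,d\mu_{r,T}.
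\end{equation}

\paragraph{Step 2} \emph{``Conditioning''.}
The matrix $\Theta=(V\T W^{-1}V)^{-1}$ equals $\Theta_S$, so it is a one-to-one function of $U\T\Sigma U$.

\begin{lemma}\label{key}
Suppose that under $P$ the matrix $W$ has law $F^2\mu_p$, with $F\ge0$ locally Lipschitz. Then for every symmetric $M\prec(N/2)I$,
\[
d_U(P,Q_{S_M})^2\le\frac1{2N}\int\big\|\Theta^{1/2}V\T(2\nabla F-FM)V\Theta^{1/2}\big\|_2^2\,d\mu_p .
\]
\end{lemma}

\begin{proof}
Since $\mu_p$ is rotation invariant, we may take $V$ to be the first $r$ columns of $I$. Then $\Theta=W_{11}-W_{12}W_{22}^{-1}W_{21}$. Put $\Upsilon=(W_{12},W_{22})$. The map $W\mapsto(\Theta,\Upsilon)$ is a bijection onto $\mathbb S^r_+\times\R^{r\times(p-r)}\times\mathbb S^{p-r}_+$ with unit Jacobian. Also $\det W=\det\Theta\det W_{22}$, and $\Tr W-\Tr\Theta$ depends only on $\Upsilon$. So under $\mu_p$ the matrix $\Theta$ has law $\mu_r$ and is independent of $\Upsilon$. At fixed $\Upsilon$ we have $\nabla_\Theta F=V\T\nabla F\,V$.

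Let $M_0=V\T MV$ and $T=I-2M_0/N$. Under $Q_{S_M}$ the law of $\Theta$ is $\mu_{r,T}$, by Lemma~\ref{wishart}(i). Its density $w=d\mu_{r,T}/d\mu_r$ is proportional to $e^{\Tr[M_0\Theta]}$.

Put $m(\Upsilon)=\int F^2\,\mu_r(d\Theta)$. Under $P$, the conditional law of $\Theta$ given $\Upsilon$ is $f^2\mu_{r,T}$, where
\[
f=\frac F{\sqrt{m\,w}},\qquad \nabla_\Theta f=\frac{V\T(2\nabla F-FM)V}{2\sqrt{m\,w}} .
\]
Apply \eqref{tvW} and average over $\Upsilon$, whose law under $P$ has density $m$ with respect to its law under $\mu_p$. Since $\tv(\cdot,\mu_{r,T})^2$ is convex, the lemma follows.
\end{proof}

For part (i) take $M=0$ and $F\propto e^{h/2}$, so that $2\nabla F=F\nabla h$. The matrix $J=W^{-1/2}V\Theta^{1/2}$ satisfies $J\T J=I_r$, and $\Theta^{1/2}V\T\nabla h\,V\Theta^{1/2}=J\T HJ$. Its Frobenius norm is at most $\|H\|_2\wedge\sqrt r\|H\|_\infty$. This proves (i).

\paragraph{Step 3} \emph{``Localization''.}
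We may assume $\eps\le1/2$. Since $\chi=1$ on $\B(1/4)$, the number $\alpha=\E\chi^2$ is at least $1-\eps$. As $\Pi_n\ge\alpha\Pi_{loc}$, we get $\tv(\Pi_n,\Pi_{loc})\le\eps$.

Apply Lemma~\ref{key} to $\Pi_{loc}$, with $F\propto\chi e^{h/2}$. This function is supported in $\B$, where $\Theta\preceq\frac32I$. Moreover $\|\nabla\chi\|_2\le4$, and $\nabla\chi=0$ almost everywhere on $\B(1/4)$. By Minkowski's inequality,
\[
d_U(\Pi_{loc},Q_{S_M})\le\frac3{2\sqrt{2N}}\Big\{\big(\El\|V\T(\nabla h-M)V\|_2^2\big)^{1/2}+8\sqrt{\eps/\alpha}\Big\}.
\]
Since $\sqrt{\eps/N}\le\eps+1/N$, we obtain
\begin{equation}\label{master}
d_U(\Pi_n,Q_{S_M})\lesssim\Big(\frac1N\,\El\|V\T(\nabla h-M)V\|_2^2\Big)^{1/2}+\eps+\frac1N .
\end{equation}
Taking $M=0$ proves (ii). For a standard prior, either $p/n$ is small and \eqref{moments} bounds $\eps$, or the claim is trivial. \qed

\subsection{Proof of Theorem \ref{exact}}

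\paragraph{Step 1} \emph{``Posterior fluctuations''.}
On the convex set $\B$, the negative log-posterior of $W$ has Hessian at least $\frac N2\cdot\frac49-K\ge\frac N9$. Apply Lemma~\ref{BL} to the posterior conditioned on $\B$. For Lipschitz $g$, with $\bar g=\E[g\mid\B]$, this gives
\begin{equation}\label{poincare}
\Var_{loc}g\le2\,\E[(g-\bar g)^2\mathbf 1_\B]\le\frac{18}N\,\E[\|\nabla g\|_2^2\mathbf 1_\B].
\end{equation}
Each of the $r^2$ entries of $V\T\nabla h\,V$ has gradient of norm at most $K$. So for $M=\El\nabla h$ the expectation in \eqref{master} is at most $18r^2K^2/N$. This proves \eqref{second}.

\paragraph{Step 2} \emph{``Explicit centre''.}
For $M=\nabla h(I)$ that expectation is at most $K^2x^2$, where $x^2=\El\|W-I\|_2^2$. Let $\pi$ be the posterior density of $W$. The vector field $\chi^2\pi\cdot(W-I)$ is Lipschitz with compact support, so its divergence integrates to zero. Since $\langle\nabla\chi,W-I\rangle\le0$, this yields
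\[
\frac N2\,\El\langle W-I,\,I-W^{-1}\rangle\le\frac{p(p+1)}2+\El\langle W-I,\nabla h\rangle .
\]
The left side is at least $Nx^2/3$, and the right side is at most $p^2+A\sqrt p\,x$. Hence $x\lesssim(p+A\sqrt{p/N})/\sqrt N$, which gives the second version of \eqref{second}.

\paragraph{Step 3} \emph{``Two conjugate laws''.}
For either choice of $M$ we have $\|M\|_\infty\le A$. Put $M_0=V\T MV$, $T=I-2M_0/N$, $\theta=\|M_0\|_2/\sqrt{2N}$ and $\eta=(A+r)/N$. In view of \eqref{second}, it remains to show that
\begin{equation}\label{two}
\big|\tv(\mu_{r,T},\mu_r)-\Pro(|\zeta|\le\theta)\big|\lesssim\eta+N^{-1/2}.
\end{equation}
We may assume $r\le N$ and $M_0=\diag(m_i)\ne0$. Then $T=\diag(t_i)$, with $|t_i-1|\le2A/N\le2/9$. The likelihood ratio is an increasing function of $\ell=\sum_im_i\Theta_{ii}$. So the distance in \eqref{two} equals the Kolmogorov distance between the two laws of $\ell$.

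Let $\nu=N+r+1$. Under $\mu_{r,T}$ the variables $Nt_i\Theta_{ii}$ are independent and chi-squared with $\nu$ degrees of freedom, by Lemma~\ref{wishart}(ii). Split each into $\lfloor\nu\rfloor$ i.i.d.\ gamma variables, with shape in $[1/2,1]$. With $w_i=m_i/t_i$, the Lyapunov ratio of the resulting sum is of order
\[
\nu^{-1/2}\sum|w_i|^3\Big/\Big(\sum w_i^2\Big)^{3/2}\le N^{-1/2}.
\]
By the Berry--Esseen theorem, the law of $\ell$ is within Kolmogorov distance $O(N^{-1/2})$ of
\[
\mathcal N\Big(\frac\nu N\sum_i\frac{m_i}{t_i},\ \frac{2\nu}{N^2}\sum_i\frac{m_i^2}{t_i^2}\Big).
\]
The same holds under $\mu_r$ with all $t_i=1$. The two means differ by $2\nu N^{-2}\sum_im_i^2/t_i$. After a common affine map, the two normal laws become $\mathcal N(0,1)$ and $\mathcal N(2\theta k_1,k_2^2)$, where $k_1,k_2\in[1/2,2]$ and $|k_j-1|\lesssim\eta$. Replacing $k_2$ by $1$ costs $O(\eta)$, and the Kolmogorov distance is then $\Pro(|\zeta|\le k_1\theta)$. Replacing $k_1$ by $1$ also costs $O(\eta)$, because $ye^{-y^2/2}$ is bounded. This proves \eqref{two}. \qed

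\subsection{Proof of Theorem \ref{blocks}}

Under $Q_T$ we have $\Theta_T\sim\mu_r$. By Theorems~\ref{main} and~\ref{exact}, it is enough to prove that for $\Theta\sim\mu_r$
\begin{equation}\label{goe}
\tv\big(\sqrt N(\Theta^{-1}-I),Z_r\big)\lesssim\sqrt{r^3/N},\qquad
\tv\big(3\sqrt N(\Theta^{1/3}-\beta I),Z_r\big)\lesssim r^2/N .
\end{equation}
We may assume $r\le cN$. In this proof $\E$, $\B$ and $\chi$ refer to $\Theta\sim\mu_r$, and $s=\|\Theta-I\|_\infty$. The bounds \eqref{moments} apply with $p=r$ and $L=0$.

Let $(q,y_0)$ be $(-1,1)$ or $(3,\beta)$, and let $Y=\Theta^{1/q}$ have eigenvalues $y_i$. We compare $Y$ with $y_0I+Z_r/(|q|\sqrt N)$. Up to a constant, the logarithm of their density ratio on $\mathbb S^r_+$ is
\[
g=\sum_i\Big\{\frac N2(q\log y_i-y_i^q)+\frac{q^2N}4(y_i-y_0)^2\Big\}+\log J_q .
\]
Here $J_{-1}=\prod_iy_i^{-(r+1)}$ and $J_3=\prod_{i\le j}(y_i^2+y_iy_j+y_j^2)$ are the Jacobians of $Y\mapsto Y^q$.

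Apply \eqref{hell} and Lemma~\ref{BL} to the Gaussian law, with $f\propto\chi(Y^q)e^{g/2}$ extended by zero. The map $Y\mapsto\chi(Y^q)$ has an absolute Lipschitz constant. Since $g$ is a spectral function, $\|\nabla g\|_2^2=\sum_i(\partial_ig)^2$, where $\partial_i=\partial/\partial y_i$. Arguing as for \eqref{master}, we bound the distance in \eqref{goe} by a constant times
\begin{equation}\label{fisher}
\Big(\frac1N\,\E\Big[\mathbf 1_\B\sum_i(\partial_ig)^2\Big]\Big)^{1/2}+e^{-cN}.
\end{equation}

On $\B$ we have $|y_i-1|\lesssim s$. For $q=-1$,
\[
\partial_ig=\frac N2(y_i-1)(1-y_i^{-2})-\frac{r+1}{y_i}=O(Ns^2+r).
\]
By \eqref{moments}, the expectation in \eqref{fisher} is $O(r^3)$. For $q=3$,
\[
\partial_i\log J_3=\frac2{y_i}+\sum_{j\ne i}\frac{2y_i+y_j}{y_i^2+y_iy_j+y_j^2}=r+1+O(rs).
\]
Use $y^{-1}-y^2+3(y-1)=-(y-1)^3/y$ and $\frac{9N}2(\beta-1)=r+1$ to get
\[
\partial_ig=-\frac{3N}2\,\frac{(y_i-1)^3}{y_i}+\partial_i\log J_3-(r+1)=O(Ns^3+rs).
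\]
The expectation in \eqref{fisher} is now $O(r^4/N)$. This proves \eqref{goe}. \qed

\subsection{Proof of Theorem \ref{functionals}}

\paragraph{Step 1} \emph{``Integration by parts''.}
Put $\Delta=W^{-1}-I$. For symmetric $D$ with $\|D\|_2=1$, let
\[
\sigma_D=\partial_D\log\pi=\frac N2\Tr[D\Delta]+\partial_Dh .
\]
For bounded Lipschitz $g$, the identity $\int\partial_D(g\chi^2\pi)=0$ gives
\begin{equation}\label{ibp}
\big|\El[\partial_Dg+g\sigma_D]\big|=\frac2\alpha\big|\E[g\chi\,\partial_D\chi]\big|\le16\,\eps\sup|g| .
\end{equation}
Taking $g=1$, we obtain
\begin{equation}\label{bias}
|\El\sigma_D|\le16\eps,\qquad |\El\Tr[D\Delta]|\le\frac2N\big(A\|D\|_1+16\eps\big).
\end{equation}
The choice $D=uu\T$ shows that $\|\El\Delta\|_\infty\lesssim(A+1)/N$.

\paragraph{Step 2} \emph{``Stein's method''.}
Now let $D=S^{1/2}\Phi S^{1/2}/v$, so that $\phi=\phi(S)+v(\Tr[D\Delta]+R)$. Define
\[
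\xi=\sqrt{N/2}\,\frac{\phi-\El\phi}v,\qquad\Gamma=\Tr[DW^{-1}DW^{-1}],\qquad\psi=\partial_Dh-\frac N2R .
\]
Then $\partial_D\xi=\sqrt{N/2}\,(\partial_DR-\Gamma)$ and $\sigma_D-\El\sigma_D=\sqrt{N/2}\,\xi+\psi-\El\psi$. Take $f$ as in Lemma~\ref{stein}, insert $g=f(\xi)$ in \eqref{ibp}, and divide by $\sqrt{N/2}$. With \eqref{bias} this gives
\[
\big|\El[f'(\xi)-\xi f(\xi)]\big|\lesssim\El|\Gamma-1|+\El|\partial_DR|+\sqrt{\Var_{loc}(\psi)/N}+\eps .
\]
The second term is $O(\Diamond_{NL})$. By \eqref{poincare}, the third is $O(K/N+\Diamond_{NL})$.

For the first term, write $\Gamma-1=2\Tr[D^2\Delta]+\Tr[D\Delta D\Delta]$. Since $\|D^2\|_2\le\|D^2\|_1=1$, the variable $\Tr[D^2\Delta]$ has mean $O((A+1)/N)$, and variance $O(1/N)$ by \eqref{poincare}. Choose a basis in which $D=\diag(d_1,\dots,d_r,0,\dots,0)$. Then
\[
|\Tr[D\Delta D\Delta]|=\Big|\sum_{i,j\le r}d_id_j\Delta_{ij}^2\Big|\le\sum_{i\le r}d_i^2\sum_{j\le r}\Delta_{ij}^2 .
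\]
Each $\Delta_{ij}$ has variance $O(1/N)$, so the right side has mean at most $O(r/N)+\|\El\Delta\|_\infty^2$. Altogether $\El|\Gamma-1|\lesssim(A+r)/N+N^{-1/2}$. Lemma~\ref{stein} and $\tv(\Pi_n,\Pi_{loc})\le\eps$ give the first claim.

By \eqref{bias} and $\|D\|_1\le\sqrt r$, moving the centre to $\phi(S)$ shifts $\xi$ by $O(A\sqrt{r/N}+\eps+\sqrt N|\El R|)$. Since $\tv(\zeta+a,\zeta)\le|a|$, the second claim follows. \qed

\appendix

\section{Auxiliary results}\label{appA}

\begin{lemma}[{Brascamp--Lieb \cite[Theorem 4.1]{BrL}; see also \cite{BoL}}]\label{BL}
Let $\mu\propto e^{-\mathcal V}dx$ be a probability measure on an open convex set, with $\mathcal V\in C^2$ and $\nabla^2\mathcal V\succ0$. For locally Lipschitz $f\in L^2(\mu)$,
\[
\Var_\mu f\le\int\big\langle(\nabla^2\mathcal V)^{-1}\nabla f,\nabla f\big\rangle\,d\mu .
\]
\end{lemma}

\begin{lemma}[{\cite[Chapter 3]{Muirhead}, \cite[Theorem II.13]{DS}}]\label{wishart}
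\textup{(i)} If $\Omega\sim\mu_{p,T}$ and $U\in\R^{p\times r}$ has rank $r$, then $(U\T\Omega^{-1}U)^{-1}\sim\mu_{r,U\T TU}$.

\textup{(ii)} If $\Theta\sim\mu_{r,T}$ with $T=\diag(t_i)$, the variables $Nt_i\Theta_{ii}$ are independent and chi-squared with $N+r+1$ degrees of freedom.

\textup{(iii)} Let $Y$ be a $k\times\nu$ matrix of independent standard normal variables, $\nu\ge k$. The eigenvalues $l_1>\dots>l_k>0$ of $YY\T$ have density proportional to $\prod_{i<j}(l_i-l_j)\prod_il_i^{(\nu-k-1)/2}e^{-l_i/2}$. Moreover $\Pro(\sqrt{l_1}>\sqrt\nu+\sqrt k+\sqrt{2t})\le e^{-t}$ for $t>0$.
\end{lemma}

\begin{lemma}[FKG inequality \cite{KR}]\label{fkg}
Let $g$ be a probability density on $\R^k$ with $g(x\vee y)g(x\wedge y)\ge g(x)g(y)$. Let $f$ be bounded and $w$ integrable under $g$. If, on $\{g>0\}$, $f$ is nondecreasing and $w$ is nonincreasing for the coordinatewise order, then $\int fwg\le\int fg\int wg$.
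\end{lemma}

\begin{lemma}[{Stein; see \cite[Section 3.3]{NP}}]\label{stein}
For an integrable random variable $\xi$, we have $\tv(\xi,\zeta)\le\sup_f|\E[f'(\xi)-\xi f(\xi)]|$. The supremum is over $f\in C^1(\R)$ with $|f|\le\sqrt{\pi/2}$ and $|f'|\le2$.
\end{lemma}

\section{Auxiliary proofs}\label{appB}

\begin{proof}[Proof of Proposition \ref{contraction}]
Given the eigenvectors $u_i$ of $W$, its eigenvalues $\lambda_1>\dots>\lambda_p>0$ have posterior density proportional to $\prod_{i<j}(\lambda_i-\lambda_j)e^{\ell(\lambda)}$, where
\[
\partial_i\ell=\frac N2\Big(\frac1{\lambda_i}-1\Big)+u_i\T\nabla h(W)u_i .
\]
Put $\tau=N\delta/4$. Since $L\le N\delta/8$ and $\delta\le1/8$, condition \eqref{drift} gives
\begin{equation}\label{force}
\partial_i\ell\le-\tau\ \text{ if }\lambda_i>1+\delta,\qquad\partial_i\ell\ge\tau\ \text{ if }\lambda_i<1-\delta\text{ and }\lambda_1\le2 .
\end{equation}

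Condition further on the number $k$ of eigenvalues above $1+\delta$, and on $\lambda_{k+1},\dots,\lambda_p$. Suppose $k\ge1$, and put $x_i=\lambda_i-1-\delta$ for $i\le k$. On the convex set $\{x_1>\dots>x_k>0\}$, the conditional density of $x$ is $gw$, where $g$ is a probability density and
\[
g\propto\prod_{i<j\le k}(x_i-x_j)\prod_{i\le k}x_i^{p-k}e^{-\tau x_i},\qquad
w\propto e^{\ell+\tau\sum_ix_i}\prod_{i\le k<j}\Big(1+\frac{1+\delta-\lambda_j}{x_i}\Big).
\]
By \eqref{force}, $w$ is nonincreasing. The density $g$ satisfies the hypothesis of Lemma~\ref{fkg}, because its support is closed under $\vee$ and $\wedge$ and the mixed second derivatives of $\log g$ are nonnegative. Hence the conditional probability of $\{x_1>\delta\}$ is at most its probability under $g$.

Under $g$, the vector $2\tau x$ has the density in Lemma~\ref{wishart}(iii) with $\nu=2p-k+1$. Moreover
\[
(\sqrt\nu+\sqrt k+\sqrt{2t})^2\le3(2p+1+2t)\le9(p+t)\le N\delta^2/2=2\tau\delta .
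\]
Therefore $\Pi_n(\lambda_1>1+2\delta)\le e^{-t}$.

For the lower edge, condition on the number $k$ of eigenvalues below $1-\delta$ and on the remaining eigenvalues. These determine whether $\lambda_1\le2$. When this holds, put $x_i=1-\delta-\lambda_{p+1-i}$ for $i\le k$. The conditional density is again $gw$, with the same $g$ and
\[
w\propto\mathbf 1\{x_1<1-\delta\}\,e^{\ell+\tau\sum_ix_i}\prod_{i\le k}\prod_{j\le p-k}\Big(1+\frac{\lambda_j-1+\delta}{x_i}\Big).
\]
This is nonincreasing by \eqref{force}, so $\Pi_n(\lambda_p<1-2\delta,\ \lambda_1\le2)\le e^{-t}$. Adding the two bounds proves the first claim. For \eqref{moments}, take $t=cN$, and integrate the tail bound over $t\le cN$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{priors}]
In the variable $\Omega$, the log-density of $\PW$ is $\frac{b-2}2\log\det\Omega-\frac12\Tr[G\Omega]$. Subtracting it changes only $a_0$ and $\Psi_1$, each by at most $\Lambda$. With these modified values,
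\begin{equation}\label{gradient}
\begin{aligned}
\nabla h={}&a_0W^{-1}+W^{-1}S^{1/2}\Psi_2S^{1/2}W^{-1}\\
&-S^{-1/2}\Big\{\Psi_1+a_1(\Omega+\Psi_3)^{-1}+a_2\diag\Big(\frac1{\Omega_{ii}+c_i}\Big)+2a_3\Omega\Big\}S^{-1/2},
\end{aligned}
\end{equation}
where $\Omega=S^{-1/2}WS^{-1/2}$. Since $0\preceq(\Omega+\Psi_3)^{-1}\preceq\Omega^{-1}$, we have, with $C=C(\kappa)$,
\[
-C\Lambda\big\{W^{-1}+(1+\|W\|_\infty)I\big\}\preceq\nabla h\preceq C\Lambda\big\{I+W^{-1}+W^{-2}\big\}.
\]
This gives \eqref{drift} and the bound on $A$. On $\B$, every matrix inverted in \eqref{gradient} is at least $(2\kappa)^{-1}I$. On such matrices inversion is $4\kappa^2$-Lipschitz in the Frobenius norm, and taking the diagonal is $1$-Lipschitz. The bound on $K$ follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{flat}]
We may assume $p^3\le cn$ and $\rho\le1/2$. Then $n\Se=S^{1/2}(NI-\widetilde G)S^{1/2}\succ0$ and $n>2p$, so the uniform prior on $\Sigma$ has a proper posterior $P$. For this prior
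\begin{equation}\label{unif}
\nabla h=-(p+b/2)W^{-1}+\widetilde G/2 .
\end{equation}
It is therefore standard, and Theorem~\ref{main} gives $t:=\tv(P,Q_S)\lesssim\sqrt{p^3/n}$. Consequently $P(\mathcal C)\ge1-t-1/n$. The density of $\Pi_n(\cdot\mid\mathcal C)$ with respect to $P(\cdot\mid\mathcal C)$ is at least $(1-\rho)/(1+\rho)$, so these two laws are within distance $2\rho$. By the triangle inequality, $\tv(\Pi_n,Q_S)\le2\rho+2t+2/n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
By Proposition~\ref{contraction}, $\eps\to0$. Part (i) is \eqref{profile} with $r=p$ and $M=\nabla h(I)$, where the error is $O(p^2/n+n^{-1/2})$.

For (ii) take $M=\El\nabla h$, so that $\|V\T MV\|_2\asymp p\sqrt r$. Passing to a subsequence, assume $rp^2/n\to\gamma\in[0,\infty]$. If $\gamma<\infty$, then $rp/n=\sqrt{rp^2/n}\sqrt{r/n}\to0$, and the error in \eqref{profile} vanishes. The distance thus tends to $0$ if $\gamma=0$, and stays away from $0$ and $1$ if $0<\gamma<\infty$.

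If $\gamma=\infty$, then $p\to\infty$. Let $U'$ consist of the first $r'=r\wedge\lceil np^{-3/2}\rceil$ columns of $U$. Then $r'p/n\to0$ and $r'p^2/n\to\infty$. By \eqref{profile}, $d_U(\Pi_n,Q_S)\ge d_{U'}(\Pi_n,Q_S)\to1$.

For (iii), \eqref{moments} gives $\|\El W^{-1}-I\|_\infty\to0$. By \eqref{unif}, $\|V\T MV\|_2/\sqrt{2N}\to\sqrt{\gamma/2}$, and \eqref{profile} applies as above.
\end{proof}

\end{document}
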